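# On the Global Differential Topology of Expressivity of Parameterized Quantum Circuits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dimensional expressivity describes a parameterized quantum circuit by the manifold of states it produces. Barzen and Leymann showed that such manifolds exist locally and asked when they extend globally. We determine the limits of such an extension for circuits composed of rotations and fixed gates.

First, a circuit that attains the full dimension of a group orbit has constant rank if and only if the group acts commutatively on that orbit. In particular, no circuit has full rank on state space for all parameter values, whatever its depth and its generators. The known arguments need periodic gates or few parameters. We remove both restrictions by proving a Morse deformation theorem for trigonometric polynomials with arbitrary real frequencies.

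Second, for $k$ Pauli rotations in dimension $d$ we find the exact thresholds for global embeddings. With Haar random fixed gates, the parameter torus is embedded almost surely for $k\le d-1$, with probability strictly between 0 and 1 for $d\le k\le 2d-3$, and never for larger $k$.

## 1. Introduction

A variational quantum algorithm searches for a solution among the states that a parameterized circuit can prepare. The number of independent directions in which the parameters move the state is the rank of the circuit's state map. This rank is the basis of dimensional expressivity [F+21].

Barzen and Leymann [BL25, Lemmas 16–18] proved that through each parameter point of rank $r$ there is a small $r$-dimensional slice that is embedded into the unit sphere. They used the map $(x,y)\mapsto(x^2,y^2)$ to show that connectedness does not make this statement global. They left open under which conditions it becomes global for circuits of rotations and fixed gates.

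Two obstructions are known:

- If all gates are periodic, the parameters form a compact torus. A submersion from a torus is a fibre bundle, which excludes spheres of dimension at least two and rotation groups as targets. This argument is due to Gottlieb [G86] in robotics. Stergiou and Sawaya [SS26] note the obstruction for circuits.
- Wiedmann et al. [W+25] proved that a product of exponentials in dimension $d$ with at most $d^2-1$ parameters has singular points. Their result for arbitrarily many parameters concerns a different family, the $\mathrm{SU}(d)$-gate ansatz. Absence of singular points ("local surjectivity") is the main hypothesis of their convergence theorem.

Neither result covers deep circuits whose generators have incommensurate eigenvalues, which is the typical situation for Hamiltonians. The parameter space is then not compact, and topology alone is no obstacle: [W+25] constructs locally surjective parameterizations on Euclidean space of a different form.

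We prove that singular points exist for **all** generators and **all** depths, and we classify the exceptions on smaller orbits (Theorem 3). For almost every target state, the fidelity also has a spurious critical point (Theorem 4). On the positive side, global embeddings exist up to codimension one, and we determine exactly when they are almost sure (Theorem 5).

The main new tool is Theorem 1, a Morse deformation theorem that requires no Palais–Smale condition. Level sets of quasi-periodic functions have been studied by Novikov, Gusein-Zade and others (see [DL17]), but we are not aware of this statement in that literature.

### 1.1. Structure of the Article

Section 2 describes circuits as trigonometric maps. Section 3 collects the facts from tame geometry that we use. Section 4 proves the deformation theorem and its consequence for submersions. Section 5 contains the results on circuits, and Section 6 concludes.

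## 2. Parameterized Quantum Circuits as Trigonometric Maps

This section fixes the class of circuits (Section 2.1) and isolates the property that replaces periodicity (Section 2.2).

### 2.1. Circuits and Their Maps

**Definition 1:** Let $d\ge2$. A *circuit* is a map

$$\mathscr C:\mathbb R^k\to U(d),\qquad \mathscr C(p)=e^{-ip_kH_k}W_k\cdots e^{-ip_1H_1}W_1, \tag{1}$$

with Hermitian *generators* $H_j$ and unitary *fixed gates* $W_j$. For an initial state $|\iota\rangle$, its *state map* and *projective state map* are

$$\Lambda(p)=\mathscr C(p)|\iota\rangle\in\mathbb S^{2d-1},\qquad [\Lambda](p)=|\Lambda(p)\rangle\langle\Lambda(p)|\in\mathbb{CP}^{d-1}.\quad ∎$$

This is the class of equation (5) in [BL25]. We write $D=2d-2=\dim\mathbb{CP}^{d-1}$. The rank of $[\Lambda]$ is the rank of the quantum Fisher information matrix.

### 2.2. Trigonometric Maps

**Definition 2:** A map $\Phi:\mathbb R^k\to\mathbb R^n$ is *trigonometric* if its coordinates are finite linear combinations of functions $e^{i\langle\omega,p\rangle}$, with arbitrary $\omega\in\mathbb R^k$. ∎

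Diagonalizing the generators shows that $\mathscr C$, $\Lambda$ and $[\Lambda]$ are trigonometric.

Let $\omega_1,\dots,\omega_\nu$ be the frequencies of $\Phi$, and put $\gamma(p)=(e^{i\langle\omega_l,p\rangle})_{l\le\nu}$. The closure $\mathbb T$ of $\gamma(\mathbb R^k)$ is a subtorus of $(\mathbb S^1)^\nu$, and $\Phi=F\circ\gamma$ for a polynomial map $F$ on $\mathbb T$. Thus all translates of $\Phi$ belong to the compact family

$$\Phi_z(p)=F(z\gamma(p)),\qquad z\in\mathbb T. \tag{2}$$

This compactness does not directly produce critical points of $\Phi$ itself. For example, $\sin p+\sin\sqrt2p$ never attains its infimum $-2$, although other members of its family do.

## 3. Facts from Tame Geometry

"Definable" means definable with real parameters in $\mathbb R_{\rm an}$, the real field extended by analytic functions restricted to compact cubes. This structure is o-minimal. We use the following standard facts [D98], [DM96].

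**Note 1:**

(a) A definable set is a finite union of locally closed sets. A definable subset of $\mathbb R$ is a finite union of points and intervals.

(b) In a definable family of finite sets, the cardinalities are bounded.

(c) A pair $A\subseteq B$ of compact definable sets can be triangulated. Hence $A$ is a strong deformation retract of a neighborhood in $B$. ∎

The Marker–Steinhorn theorem [MS94] says that every type over an o-minimal structure on the real line is definable. Applied to the type determined by a sequence and an ultrafilter, it reads as follows.

**Note 2:** Let $S\subseteq\mathbb R^a\times\mathbb R^b$ be definable, let $(z_l)$ be a sequence in $\mathbb R^a$, and let $\mathfrak U$ be an ultrafilter on $\mathbb N$. Then the set

$$\{y\in\mathbb R^b:\{l:(z_l,y)\in S\}\in\mathfrak U\}$$

is definable. ∎

## 4. Differential Topology of Trigonometric Maps

On a compact manifold, a sublevel set of a function can be pushed down until a critical value is met. On $\mathbb R^k$ this can fail because the deformation may escape to infinity. We cut $\mathbb R^k$ into cubes and show that such an escape would produce an infinite descending chain of cubes. Section 4.1 excludes these chains, Section 4.2 carries out the deformation, and Section 4.3 applies it to submersions.

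### 4.1. A Property of Chains of Cubes

Let $f:\mathbb R^k\to\mathbb R$ be trigonometric, with family $f_z$ as in (2). The relatively open faces of the cubes $Q_m=m+[0,1]^k$, $m\in\mathbb Z^k$, partition $\mathbb R^k$. A point is *face-critical* if it is a critical point of the restriction of the function to the open face containing it. Vertices are always face-critical.

Let $C(z)$ be the set of values of $f_z$ at its face-critical points in $[0,1]^k$. These sets form a definable family, and each has measure zero by Sard's theorem. By Note 1 they are finite, with at most $s$ elements for some $s$. Listing the elements in increasing order and repeating the last one gives definable functions $g_i$ with

$$C(z)=\{g_1(z),\dots,g_s(z)\}.$$

The face-critical values of $f$ in $Q_m$ form the set $C(Q_m):=C(\gamma(m))$.

**Lemma 1:** There is no infinite sequence of cubes $Q_{m_0},Q_{m_1},\dots$, each meeting the next, with values $t_n\in C(Q_{m_n})$ such that $t_0>t_1>\cdots$.

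Proof: Assume that such a sequence exists, and write $t_n=g_{i_n}(\gamma(m_n))$. The sequence

$$\xi=\big(\gamma(m_n),\,i_n,\,m_{n+1}-m_n\big)_{n\ge0}$$

is a point of the compact metrizable space $(\mathbb T\times\{1,\dots,s\}\times\{-1,0,1\}^k)^{\mathbb N}$. Let $\sigma$ be the shift on this space.

By Birkhoff's recurrence theorem [F81], the closure of the forward orbit of $\xi$ contains a recurrent point $\eta=(y_n,j_n,v_n)_{n\ge 0}$. Thus there are indices $n_l$ and $r_l\to\infty$ with

$$\sigma^{n_l}\xi\to\eta,\qquad \sigma^{r_l}\eta\to\eta .$$

The relations $y_{n+1}=y_n\gamma(v_n)$ hold by continuity. Put

$$w_n=y_0^{-1}y_n=\gamma(v_0+\dots+v_{n-1}),\qquad a_n=(w_n,j_n),\qquad z_l=\gamma(m_{n_l}).$$

Recurrence gives, for each $n$,

$$a_{n+r_l}\to a_n\quad(l\to\infty). \tag{3}$$

Fix a nonprincipal ultrafilter $\mathfrak U$. On $\mathbb T\times\{1,\dots,s\}$ define

$$(w,i)\succ(w',i')\iff\{l:g_i(z_lw)>g_{i'}(z_lw')\}\in\mathfrak U .$$

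This relation is asymmetric, and it is definable by Note 2.

For fixed $n$ and all large $l$, the discrete entries of $\sigma^{n_l}\xi$ and $\eta$ agree up to position $n$. Then $z_lw_n=\gamma(m_{n_l+n})$ holds exactly, and $g_{j_n}(z_lw_n)=t_{n_l+n}$. Consequently,

$$a_n\succ a_{n'}\quad\text{for all }n<n'. \tag{4}$$

Let $A=\{a_n:n\ge0\}$, with the subspace topology. By (3) and (4), each pair $(a_n,a_{n'})$ is the limit of the pairs $(a_n,a_{n'+r_l})$, which eventually satisfy $\succ$. It is also the limit of the pairs $(a_{n+r_l},a_{n'})$, which eventually do not. So the boundary of $\succ$ within $A\times A$ is all of $A\times A$.

By Note 1(a), however, the trace of $\succ$ on $A\times A$ is a finite Boolean combination of open sets. Such a set has nowhere dense boundary, a contradiction. ∎

### 4.2. Deforming Sublevel Sets

We write $\mathrm H_*$ for singular homology with arbitrary fixed coefficients.

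**Theorem 1 (Deformation Theorem):** Let $f:\mathbb R^k\to\mathbb R$ be trigonometric and $a<b$. If $f$ has no critical value in $(a,b)$, then the inclusion $\{f\le a\}\subseteq\{f<b\}$ induces an isomorphism in homology.

Proof: Let $\alpha\in\mathrm H_*(\{f<b\},\{f\le a\})$. We have to show that $\alpha=0$.

For a finite set $\mathcal Q$ of cubes with union $|\mathcal Q|$, put $K_t(\mathcal Q)=|\mathcal Q|\cap\{f\le t\}$. For $a\le t<b$, say that $(\mathcal Q,t)$ *carries* $\alpha$ if $\alpha$ lies in the image of $\mathrm H_*(K_t(\mathcal Q),K_a(\mathcal Q))$. Singular chains have compact support, so some $(\mathcal Q_0,t)$ carries $\alpha$. For $\mathcal Q\supseteq\mathcal Q_0$, let $\tau(\mathcal Q)$ be the infimum of all $t$ such that $(\mathcal Q,t)$ carries $\alpha$.

*Step 1: The infimum is attained.* Let $\tau=\tau(\mathcal Q)<t'<b$. By Note 1(c), $K_\tau(\mathcal Q)$ is a strong deformation retract of a neighborhood in $K_{t'}(\mathcal Q)$. By compactness, this neighborhood contains $K_t(\mathcal Q)$ for all $t$ close to $\tau$. Hence $(\mathcal Q,\tau)$ carries $\alpha$. In particular, $\tau(\mathcal Q)=a$ implies $\alpha=0$.

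*Step 2: Passing one level.* Suppose $\tau=\tau(\mathcal Q)>a$. Call $Q\in\mathcal Q$ *active* if $\tau\in C(Q)$. Let $\mathcal Q^+$ consist of $\mathcal Q$ and all cubes that meet an active cube. We claim that

$$\tau(\mathcal Q^+)<\tau(\mathcal Q). \tag{5}$$

Let $O$ be the set of points at distance less than $1/2$ from an active cube. For each $x$ in the compact set $Z=|\mathcal Q|\cap\{f=\tau\}$, choose a vector $v_x$ and an open ball $B_x$ around $x$ as follows.

- If $x$ is face-critical, it lies in an active cube. Take $v_x=-\nabla f(x)$, which is nonzero by hypothesis, and take $B_x\subseteq O$.
- Otherwise, take $v_x$ parallel to the open face of $x$ with $df_x(v_x)<0$. Let $B_x$ meet only those grid hyperplanes that contain $x$. The vector $v_x$ is tangent to all of them.

Shrink the balls so that $f>a$ and $df(v_x)<0$ on $B_x$. Combine finitely many of these vectors using nonnegative bump functions supported in the balls. This gives a compactly supported vector field $v$ with $df(v)\le0$ everywhere and $df(v)<0$ on $Z$. The field vanishes on $\{f\le a\}$.

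Follow its flow for a time $\delta>0$ with $\delta\sup|v|<1/2$. A trajectory that starts in $|\mathcal Q|$ and avoids $O$ is driven only by vectors of the second kind, so it stays in its cube. A trajectory that meets $O$ stays at distance less than 1 from an active cube. In both cases it stays in $|\mathcal Q^+|$.

At time $\delta$, the compact set $K_\tau(\mathcal Q)$ has been moved into $\{f<\tau\}$. It therefore lies in $K_t(\mathcal Q^+)$ for some $a\le t<\tau$. The flow fixes $\{f\le a\}$ and never increases $f$, so $(\mathcal Q^+,t)$ carries $\alpha$. This proves (5). It also shows that an active cube exists, since otherwise $\mathcal Q^+=\mathcal Q$.

*Step 3: Termination.* Assume $\alpha\ne0$. Put $\mathcal Q_{n+1}=\mathcal Q_n^+$ and $\tau_n=\tau(\mathcal Q_n)$. By Steps 1 and 2, $\tau_0>\tau_1>\dots>a$.

Call $(Q,n)$ an *event* if $Q\in\mathcal Q_n$ and $\tau_n\in C(Q)$. There is an event for every $n$, and each cube occurs in at most $s$ events.

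If $(Q,n)$ is an event with $Q\notin\mathcal Q_0$, then $Q$ was added because it meets the cube $Q'$ of an event $(Q',n')$ with $n'<n$. Choose one such event as the parent of $(Q,n)$. The events now form an infinite forest with finitely many roots, and each event has at most $3^ks$ children. By König's lemma there is an infinite branch. Its cubes and values contradict Lemma 1. ∎

### 4.3. Submersions

A connected manifold is *aspherical* if its universal cover is contractible.

**Theorem 2:** Let $N\subseteq\mathbb R^n$ be a compact connected smooth submanifold without boundary, with $\dim N=r$. Let $\Phi:\mathbb R^k\to N$ be trigonometric.

(a) If $\Phi$ has rank $r$ everywhere, then $\Phi$ is surjective, $N$ is aspherical, and a finite cover of $N$ is homotopy equivalent to the $r$-torus.

(b) If $N$ is not aspherical, there is an $R$ such that every closed ball of radius $R$ in $\mathbb R^k$ contains a point where $\Phi$ has rank less than $r$.

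Proof: (a) By the tubular neighborhood theorem, there is a $\rho>0$ with the following property. For each $y\in N$, the function $x\mapsto|x-y|^2$ on $N$ has no critical value in $(0,\rho^2)$. Put $B(y,t)=\{x\in N:|x-y|<t\}$. Shrink $\rho$ so that every $B(y,\rho)$ is evenly covered by the universal cover $\tilde N$.

Since $\Phi$ is a submersion, the trigonometric function $|\Phi-y|^2$ has no critical value in $(0,\rho^2)$ either. By Theorem 1, the inclusion $\Phi^{-1}(y)\subseteq\Phi^{-1}B(y,t)$ is a homology isomorphism for $0<t\le\rho$. Hence so is every inclusion between preimages of concentric balls of radius at most $\rho$.

For $y'\in B(y,\rho/4)$ and small $t$ we have

$$B(y',t)\subseteq B(y,\rho/4)\subseteq B(y',\rho/2)\subseteq B(y,\rho).$$

On the homology of the preimages, both composites of two consecutive inclusions are isomorphisms. So the middle inclusion induces an isomorphism, and then so does the first.

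Let $\tilde\Phi:\mathbb R^k\to\tilde N$ be a lift of $\Phi$. The sheets over $B(y,\rho)$ split the four preimages compatibly into disjoint open sets. Thus the same isomorphisms hold for $\tilde\Phi$, sheet by sheet.

Fix a field $\mathbb F$. Let $\mathcal H^q$ be the sheaf on $\tilde N$ associated with $U\mapsto\mathrm H^q(\tilde\Phi^{-1}U;\mathbb F)$. If $U$ is a sheet over $B(y,\rho/4)$, we have just shown that $\mathrm H^q(\tilde\Phi^{-1}U;\mathbb F)$ maps isomorphically to every stalk over $U$. So $\mathcal H^q$ is locally constant. Since $\tilde N$ is simply connected, it is constant, with some stalk $V^q$.

We have $V^q=0$ for $q>k$. Also $V^0\ne0$, as one sees at any point of the image. Every fibre of $\tilde\Phi$ has cohomology $V^*$, so $\tilde\Phi$ is surjective, and hence so is $\Phi$.

The Leray spectral sequence [B97] of $\tilde\Phi$ is

$$E_2^{p,q}=\operatorname{Hom}_{\mathbb F}\big(\mathrm H_p(\tilde N;\mathbb F),V^q\big)\ \Longrightarrow\ \mathrm H^{p+q}(\mathbb R^k;\mathbb F).$$

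Let $p_0$ and $q_0$ be maximal with $\mathrm H_{p_0}(\tilde N;\mathbb F)\ne0$ and $V^{q_0}\neq0$. No nonzero differential enters or leaves the nonzero corner term $E_2^{p_0,q_0}$. Therefore $p_0+q_0=0$.

So $\tilde N$ is acyclic over every field, and hence over $\mathbb Z$. By the theorems of Hurewicz and Whitehead it is contractible [H02].

Write $\Phi=F\circ\gamma$ as in Section 2.2. Since $N$ is closed, $F(\mathbb T)\subseteq N$. The group $\Gamma=F_*\pi_1(\mathbb T)$ is finitely generated and abelian, and $F$ lifts to the cover $\tilde N/\Gamma$. This lift is surjective because $\tilde\Phi$ is. Hence $\tilde N/\Gamma$ is compact, so it is a finite cover of $N$.

The fundamental group of an aspherical manifold is torsion-free. Thus $\Gamma\cong\mathbb Z^m$, and $\tilde N/\Gamma$ is homotopy equivalent to the $m$-torus. Comparing top homology modulo 2 gives $m=r$.

(b) Every $\Phi_z$ in (2) is a trigonometric map into $N$. Let $\Sigma\subseteq\mathbb T$ be the closed set of all $z$ such that $\Phi_z$ has rank less than $r$ at $0$. Then $\Phi_z$ has rank less than $r$ at $p$ exactly if $z\gamma(p)\in\Sigma$.

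Let $B_j\subseteq\mathbb R^k$ be the closed ball of radius $j$ around $0$. By (a), applied to every $\Phi_z$, the compact sets $\Sigma\gamma(B_j)$, $j\in\mathbb N$, cover $\mathbb T$. By Baire's theorem one of them has nonempty interior. Finitely many translates of this interior by the dense subgroup $\gamma(\mathbb R^k)$ cover $\mathbb T$. So $\mathbb T=\Sigma\gamma(B_R)$ for some $R$. Applying this to the points $\gamma(p)$ proves the claim. ∎

## 5. Circuit Manifolds

We first treat circuits of maximal expressivity (Section 5.1) and their cost functions (Section 5.2). We then construct global embeddings (Sections 5.3 and 5.4) and determine the thresholds (Section 5.5).

### 5.1. Maximal Expressivity Versus Constant Rank

Let $G\subseteq U(d)$ be a closed connected subgroup containing all $\mathscr C(p)$. For example, $G$ may be $U(d)$ itself or a group that preserves a symmetry. Let $\Phi$ be one of the maps $\mathscr C$, $\Lambda$, $[\Lambda]$. Let $N$ be the $G$-orbit of $I$, $|\iota\rangle$, $|\iota\rangle\langle\iota|$, respectively.

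**Theorem 3:** Let $\mathscr C$ be any circuit (1).

(a) If the transformations of $N$ induced by $G$ all commute, then $\Phi$ has constant rank.

(b) Otherwise, there is an $R$ such that every closed ball of radius $R$ in $\mathbb R^k$ contains a point where $\Phi$ has rank less than $\dim N$.

Hence, if $\Phi$ attains the rank $\dim N$ somewhere, its rank is constant if and only if $G$ acts commutatively on $N$.

Proof: (a) Moving the fixed gates to the right gives $\mathscr C(p)=u(p)\mathscr C(0)$. Here $u(p)=e^{-ip_kH'_k}\cdots e^{-ip_1H'_1}$, with conjugates $H'_j$ of $H_j$. Setting all parameters but one to zero shows that each factor lies in $G$. The factors commute on $N$, so $\Phi(p+q)=u(q)\cdot\Phi(p)$. Thus the rank at $q$ equals the rank at $0$.

(b) A compact connected Lie group acting effectively on a closed aspherical manifold is a torus [CR70]. The quotient of $G$ by the kernel of its action on $N$ is not abelian. So $N$ is not aspherical, and Theorem 2(b) applies. ∎

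In [W+25], a circuit is called *locally surjective* if the span of the matrices $\mathscr C(p)^*\partial_j\mathscr C(p)$ contains $\mathfrak{su}(d)$ for every $p$. This would give $[\Lambda]$ rank $D$ everywhere. Theorem 3 therefore implies:

**Corollary 1:** No circuit (1) is locally surjective, and no state map is a submersion onto $\mathbb S^{2d-1}$ or $\mathbb{CP}^{d-1}$. A circuit can be a submersion onto a closed connected subgroup of $U(d)$ only if that subgroup is abelian. ∎

### 5.2. Singularities Are Visible in Cost Functions

A loss of rank affects a cost function only if the missing directions matter for that function. The next theorem shows that they almost always do for projector-valued observables. Its homological step is a variant of the double mapping cylinder argument (compare [GH87]).

**Theorem 4:** Let $\mathscr C$ be any circuit (1), and let $\Pi$ be an orthogonal projector of rank $1\le m\le d-1$. For Haar almost every $U\in U(d)$, the function

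$$f(p)=\langle\Lambda(p)|U\Pi U^*|\Lambda(p)\rangle$$

has a critical point with $0<f(p)<1$.

Proof: The map $(U,p)\mapsto[U^*\Lambda(p)]$ is a submersion onto $\mathbb{CP}^{d-1}$. By parametric transversality [H76], for almost every $U$ the map $p\mapsto[U^*\Lambda(p)]$ is transverse to the projectivized kernel and image of $\Pi$.

For such $U$, the sets $M_0=f^{-1}(0)$ and $M_1=f^{-1}(1)$ are properly embedded submanifolds of $\mathbb R^k$, possibly empty. Their codimensions are $c_0=2m$ and $c_1=2(d-m)$.

Assume that $f$ has no critical value in $(0,1)$. We use coefficients in $\mathbb Z/2$. Theorem 1, applied to $f$ and to $1-f$, gives

$$\mathrm H_*(M_0)\cong\mathrm H_*(\mathbb R^k\setminus M_1),\qquad \mathrm H_*(M_1)\cong\mathrm H_*(\mathbb R^k\setminus M_0).$$

The complements are nonempty, so $M_0$ and $M_1$ are nonempty. Let $h_i$ be the largest degree in which $M_i$ has nonzero homology. Since $c_1\ge2$, the Thom isomorphism and the exact sequence of the pair give

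$$0\neq\mathrm H_{h_1}(M_1)\cong\mathrm H_{h_1+c_1}(\mathbb R^k,\mathbb R^k\setminus M_1)\cong\mathrm H_{h_1+c_1-1}(M_0).$$

Thus $h_0>h_1$. By symmetry $h_1>h_0$, a contradiction. ∎

For $m=1$, $f$ is the fidelity with a target state. On state space itself the only critical values are 0 and 1, so this critical point is created by the parameterization. We do not claim that it is a local optimum.

### 5.3. Generic Global Embeddings

From now on $d$ is even, and the generators are fixed matrices with $H_j^2=I$ and $\operatorname{tr}H_j=0$. All non-identity Pauli strings qualify. Then $[\Lambda]$ is defined on the torus $(\mathbb R/\pi\mathbb Z)^k$.

The next lemma adapts Whitney's general position argument [W36] to the situation in which only a unitary may be varied.

**Lemma 2:** Let $X\subseteq\mathbb{CP}^{d-1}$ be a compact semialgebraic smooth submanifold of dimension $j\le d-2$, and let $H$ be a generator as above. For almost every $W\in U(d)$, the map $(t,x)\mapsto e^{-itH}Wx$ embeds $(\mathbb R/\pi\mathbb Z)\times X$.

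Proof: We use the following count. Let $U(d)$ act semialgebraically on a set $Y$, and let $A,B\subseteq Y$ be semialgebraic. Suppose that $B$ has codimension at least $c$ within every orbit, and that $\dim A<c$. Then

$$\dim\{(W,a)\in U(d)\times A:Wa\in B\}\le \dim A+d^2-c<d^2.$$

So $WA\cap B=\emptyset$ for almost every $W$. We apply this three times.

(i) Take $Y=\mathbb{CP}^{d-1}$ and $A=X$, and let $B$ be the set of eigenstates of $H$. Here $c=d>j$.

(ii) Let $Y$ be the unit tangent bundle, a single orbit of dimension $2D-1$. Let $A$ consist of the unit vectors tangent to $X$. Let $B$ consist of the unit vectors parallel to a nonzero velocity of the flow $e^{-itH}$. Then $\dim B=D$, so $c=D-1>2j-1$.

(iii) Let $Y$ be the set of pairs of distinct states. Let $A$ consist of the pairs in $X$, and $B$ of the pairs of the form $(v,e^{-itH}v)$. The orbits are labelled by the fidelity $\varphi\in[0,1)$. They have dimension $2D-1$ for $\varphi>0$ and $2D-2$ for $\varphi=0$. On $B$ we have

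$$\varphi=\cos^2t+\langle v|H|v\rangle^2\sin^2t .$$

For $\varphi>0$, this nontrivial equation leaves at most $D$ dimensions of pairs $(t,v)$. For $\varphi=0$, it forces $t=\pi/2$ and $\langle v|H|v\rangle=0$, which leaves $D-1$ dimensions. So $c=D-1>2j$.

The circle acts freely away from the eigenstates. Hence for almost every $W$ the map is injective by (i) and (iii), and an immersion by (i) and (ii). Its domain is compact, so it is an embedding. ∎

For explicit constructions we may conjugate the generators.

**Note 3:** Let $H'_j=V_jH_jV_j^*$ and $|x\rangle=V_0|\iota\rangle$ with unitaries $V_j$. The fixed gates $W_j=V_j^*V_{j-1}$ give

$$V_k\Lambda(p)=e^{-ip_kH_k'}\cdots e^{-ip_1H_1'}|x\rangle.\quad ∎$$

**Lemma 3:** For $k\ge d$, there is a nonempty open set of fixed gates for which $[\Lambda]$ is not an immersion.

Proof: We use Note 3. The traceless diagonal matrices with entries $\pm1$ span all real traceless diagonal matrices. Choose $d-1$ independent ones as $H'_1,\dots,H'_{d-1}$, and let $x$ be the uniform superposition. These gates immerse their parameters onto the torus $L$ of states whose amplitudes have equal moduli. This torus is Lagrangian for the Fubini–Study form $\omega$.

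Let $u_1,\dots,u_{d-1}$ be a real basis of $T_xL$. It is also a complex basis of $T_x\mathbb{CP}^{d-1}$. The complex span of the vectors $u_{2l-1}+iu_{2l}$, $1\le l\le d/2-1$, meets $T_xL$ only in $0$. This span is the tangent space at $x$ of the projectivization of a subspace $V\subseteq\mathbb C^d$ of dimension $d/2$.

Let $H'_d$ be $+1$ on $V$ and $-1$ on $V^\perp$, and let $h$ be its expectation value. The Hessian of $h$ at $x$ is negative semidefinite, and its kernel is the span above. So $h|_L$ has a nondegenerate maximum at $x$.

Up to a constant factor, the velocity field of the $d$-th gate is the Hamiltonian vector field of $h$. The form $\omega$ identifies the normal bundle of $L$ with $T^*L$, and it identifies the normal component of this field with the differential of $h|_L$. The normal component therefore has a nondegenerate zero at $x$.

By the implicit function theorem, this zero persists under small changes of the fixed gates. At such a zero, the first $d$ partial derivatives of $[\Lambda]$ are linearly dependent. Later gates preserve this dependence. ∎

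### 5.4. Global Embeddings of Codimension One

Beyond the generic range, embeddings can still be built by nesting small tori. We add two gates for each additional complex dimension.

**Lemma 4:** Let $n\ge2$, let $a_1,\dots,a_{2n-3}\in\{1,\dots,n-1\}$, and let $O\subseteq\mathbb{CP}^{n-1}$ be open and nonempty. There are orthogonal projectors $P_j$ of rank $a_j$ and a state $x$ such that

$$\theta\mapsto e^{i\theta_{2n-3}P_{2n-3}}\cdots e^{i\theta_1P_1}x$$

embeds $(\mathbb R/2\pi\mathbb Z)^{2n-3}$ into $O$.

Proof: After a unitary change of basis, $[1:0:\dots:0]\in O$. For $n=2$, take $P_1=\operatorname{diag}(0,1)$ and $x=[1:\varepsilon]$ with small $\varepsilon>0$.

Let $n\ge3$. Choose diagonal projectors $P=P_{2n-4}$ and $P'=P_{2n-3}$ of the required ranks with $P'\notin\{P,I-P\}$. This is possible because there are at least $n$ choices for $P'$.

The pairs $\mu_l=(P_{ll},P'_{ll})$ then take at least three values in $\{0,1\}^2$. Arrange the diagonal entries so that $\mu_1,\mu_2,\mu_3$ are distinct. Then $\mu_2-\mu_1$ and $\mu_3-\mu_1$ form a basis of $\mathbb Z^2$.

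In the chart $[1:z_2:\dots:z_n]$, the two-torus $T$ generated by $P$ and $P'$ therefore rotates $z_2$ and $z_3$ independently. The point $y=[1:\varepsilon:\varepsilon:0:\dots:0]$ has trivial stabilizer, and its orbit lies in $O$ for small $\varepsilon>0$. The tangent space of this orbit at $y$ is

$$\{(i\alpha,i\beta,0,\dots,0):\alpha,\beta\in\mathbb R\}.$$

It is complementary to the tangent space of the projective hyperplane

$$E:\quad (z_2-\varepsilon)+i(z_3-\varepsilon)=0 .$$

Thus the action map $T\times E\to\mathbb{CP}^{n-1}$ is injective on the compact set $T\times\{y\}$ and a local diffeomorphism along it. It consequently embeds $T\times O'$ into $O$, for some open neighborhood $O'$ of $y$ in $E$.

The hyperplane $E$ is the projectivization of a subspace $V$ of dimension $n-1$. By induction, there are projectors on $V$ of ranks $\min(a_j,n-2)$, $j\le 2n-5$, that embed a $(2n-5)$-torus into $O'$. Extend each of them to $V^\perp$, by $1$ if $a_j=n-1$ and by $0$ otherwise. Appending the two gates generated by $P$ and $P'$ gives the required embedding. ∎

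### 5.5. The Thresholds

**Theorem 5:** Let $d$ be even. Fix an initial state and generators with $H_j^2=I$ and $\operatorname{tr}H_j=0$. Let $\mathcal E_k\subseteq U(d)^k$ be the set of fixed gates for which $[\Lambda]$ embeds $(\mathbb R/\pi\mathbb Z)^k$. Let $\mu$ be the normalized Haar measure. Then $\mathcal E_k$ is open, and:

(a) $\mu(\mathcal E_k)=1$ for $k\le d-1$;

(b) $0<\mu(\mathcal E_k)<1$ for $d\le k\le 2d-3$;

(c) $\mathcal E_k=\emptyset$ for $k\ge2d-2$.

Proof: Embeddings of a compact manifold are stable under $C^1$-small changes [H76], so $\mathcal E_k$ is open.

Part (a) follows by induction from Lemma 2 and Fubini's theorem. At each step, $X$ is the semialgebraic image of the preceding gates, starting with a point.

For (b), apply Lemma 4 with $n=d$ and all $a_j=d/2$, and keep the first $k$ gates. The matrices $H'_j=I-2P_j$ are conjugate to $H_j$, and $e^{-ipH'_j}=e^{-ip}e^{2ipP_j}$. By Note 3, the open set $\mathcal E_k$ is nonempty. By Lemma 3, its complement also contains a nonempty open set.

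For (c), an immersion would require $k=D$. It would then be a submersion, contradicting Corollary 1. ∎

These embeddings carry over to the unit sphere, which is the setting of [BL25]. For fixed gates in $\mathcal E_k$, the map $\Lambda$ is an immersion. Since $e^{-i\pi H_j}=-I$, we have $\Lambda(p)=\Lambda(q)$ exactly if $p-q$ lies in the lattice $\{\pi m:m\in\mathbb Z^k,\ \sum_j m_j\text{ even}\}$. So $\Lambda(\mathbb R^k)$ is an embedded $k$-torus. Appending a global phase gate, with generator $I$, gives an embedded $(k+1)$-torus. Together with Corollary 1, this proves:

**Corollary 2:** Let $d$ be even and $r\ge1$. A circuit (1) whose state map into $\mathbb S^{2d-1}$ has constant rank $r$ exists if and only if $r\le2d-2$. For each such $r$, the circuit can be chosen so that its entire image is an embedded $r$-torus. ∎

## 6. Conclusion

For Pauli rotations, the local embeddings of [BL25] extend globally for almost all fixed gates exactly up to half the dimension of projective state space. For suitable fixed gates they extend up to codimension one. In full dimension, even constant rank is impossible, for all generators and all depths. On smaller orbits, the only maximally expressive circuits of constant rank are the commutative ones.

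Consequently, convergence guarantees that assume local surjectivity at all parameter values cannot apply to products of exponentials on a nonabelian group.

Two questions remain open. Our proof gives no explicit bound on the radius $R$ in Theorem 3. It also does not determine the Morse index of the critical points in Theorem 4, which would indicate how strongly they affect training.

## References

[B97] G. E. Bredon: *Sheaf Theory*, 2nd ed. Springer, 1997.

[BL25] J. Barzen, F. Leymann: On the Differential Topology of Expressivity of Parameterized Quantum Circuits. arXiv:2507.16401, 2025.

[CR70] P. E. Conner, F. Raymond: Actions of compact Lie groups on aspherical manifolds. In: *Topology of Manifolds*, Markham, 1970.

[D98] L. van den Dries: *Tame Topology and O-minimal Structures*. Cambridge University Press, 1998.

[DL17] R. De Leo: A survey on quasiperiodic topology. arXiv:1711.01716, 2017.

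[DM96] L. van den Dries, C. Miller: Geometric categories and o-minimal structures. Duke Math. J. 84, 1996.

[F81] H. Furstenberg: *Recurrence in Ergodic Theory and Combinatorial Number Theory*. Princeton University Press, 1981.

[F+21] L. Funcke, T. Hartung, K. Jansen, S. Kühn, P. Stornati: Dimensional Expressivity Analysis of Parametric Quantum Circuits. Quantum 5, 422, 2021.

[G86] D. H. Gottlieb: Robots and fibre bundles. Bull. Soc. Math. Belg. 38, 1986.

[GH87] K. Grove, S. Halperin: Dupin hypersurfaces, group actions and the double mapping cylinder. J. Differential Geom. 26, 1987.

[H02] A. Hatcher: *Algebraic Topology*. Cambridge University Press, 2002.

[H76] M. W. Hirsch: *Differential Topology*. Springer, 1976.

[MS94] D. Marker, C. Steinhorn: Definable types in o-minimal theories. J. Symbolic Logic 59, 1994.

[SS26] A. Stergiou, N. P. D. Sawaya: Universality of Quantum Gates in Particle and Symmetry Constrained Subspaces. arXiv:2605.00979, 2026.

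[W36] H. Whitney: Differentiable manifolds. Ann. of Math. 37, 1936.

[W+25] M. Wiedmann, D. Burgarth, G. Dirr, T. Schulte-Herbrüggen, E. Malvetti, C. Arenz: On the convergence of the variational quantum eigensolver and quantum optimal control. arXiv:2509.05295, 2025.
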